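\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\mc{\mathcal}
\def\mf{\mathfrak}
\def\Pbun{\mf{Pbun}^T_G(X)}
\def\Palg{\mf{Palg}_G(\Sigma)}
\def\Calg{\mf{Calg}_G(\Sigma)}
\def\red{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Toric principal bundles for flat affine groups]{Classification of equivariant principal bundles on toric schemes for flat affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14M25, 14L15. Secondary: 14L30}
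\keywords{Equivariant bundles, principal bundles, toric schemes, filtered algebras, non-smooth group schemes.}

\begin{abstract}
Let $X$ be the toric scheme, with torus $T$, defined by a fan $\Sigma$ over a commutative ring $R$, and let $G$ be a flat affine group scheme over $R$. We classify the $T$--equivariant principal $G$--bundles on $X$ by $\Sigma$--filtered algebras, with no further hypothesis on $R$, $G$ or $\Sigma$. If $R$ is noetherian or $G$ is finitely presented, the algebras that occur are exactly those which become compatible, in the sense of Biswas, Dey and Poddar, after a faithfully flat extension of $R$. Over a field, this extension is unnecessary for all $G$ and $\Sigma$ if and only if the field is perfect. In particular their classification, proved for reductive groups in characteristic zero, holds for every affine group scheme over every perfect field.
\end{abstract}

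\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be the toric scheme defined by a fan $\Sigma$ over a commutative ring $R$, let $T$ be its split torus, and let $G$ be a flat affine group scheme over $R$. A principal $G$--bundle on $X$ is $T$--equivariant when the action of $T$ has been lifted to its total space so as to commute with $G$. For $G={\rm GL}_r$ over an algebraically closed field, Kaneyama \cite{Kan} described these bundles by cocycles, and Klyachko \cite{Kly} described them by a vector space carrying one filtration for each ray of $\Sigma$. Klyachko's filtrations are compatible, meaning that those belonging to a cone are split by a common grading.

Using Nori's Tannakian description of principal bundles \cite{Nor}, Biswas, Dey and Poddar proved that the category $\Pbun$ of $T$--equivariant principal $G$--bundles is equivalent to a category $\Calg$ of filtered algebras \cite[Theorem 6.6]{BDP}. The filtrations of an object of $\Calg$ are split, on each cone, by an algebra grading preserved by $G$. Their theorem assumes that $R$ is an algebraically closed field of characteristic zero, that $G$ is reductive, and that all maximal cones are top dimensional.

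Kaveh and Manon \cite{KM1} gave a classification by piecewise linear maps to a Tits building. It covers all fans, reductive groups over any algebraically closed field, and linear algebraic groups over $\mathbb C$; see \cite{HK, AGP} for recent developments. Both classifications depend on the equivariant triviality of bundles over affine toric varieties, and Kaveh and Manon asked whether this can fail for a non-reductive group in positive characteristic. For smooth $G$ it cannot, as follows from a lifting theorem of Wedhorn \cite{Wed} based on work of Alper, Hall and Rydh \cite{AHR}. For non-smooth $G$, the closest earlier result that we know concerns a single filtration: Ziegler proved that a filtered fiber functor on a Tannakian category over a field splits fpqc locally \cite{Zi1}. His extension to other base rings \cite{Zi2} assumes smoothness.

In this paper we remove all the hypotheses of \cite{BDP}. We first show that for every $R$, $G$ and $\Sigma$, the category $\Pbun$ is equivalent to a category $\Palg$ of filtered algebras whose definition does not ask for a splitting (Theorem \ref{intrinsic}). Over a field the conditions are simple. The algebra and its associated graded algebras along the rays must be coordinate rings of $G$--torsors, and the underlying filtered vector space must satisfy Klyachko's condition (Theorem \ref{field}).

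Next we compare $\Palg$ with $\Calg$. Our main result (Theorem \ref{main}) says the following. If $R$ is noetherian or $G$ is finitely presented, then $\Palg$ consists exactly of the filtered algebras that lie in $\Calg$ after a faithfully flat extension of $R$. If $R$ is a perfect field, then $\Palg=\Calg$ for every affine group scheme $G$, smooth or not, of finite type or not. Over every imperfect field this equality fails, already on $\mathbb P^1$. As a consequence, the question of Kaveh and Manon has a negative answer for non-smooth groups too (Corollary \ref{KM}). We end with a criterion for reduction of structure group (Theorem \ref{reduc}).

The main step is to split a bundle over an affine toric scheme (Theorem \ref{etriv}). When $G$ is not smooth, lifting a splitting order by order from the closed orbit is obstructed. We instead write down the scheme of all splittings and control its flatness. This rests on a count, made separately on each ray of the character lattice, of the generators and relations of a group scheme with a torus action (Lemma \ref{regular}).

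Our passage between sheaves and filtrations is the Rees construction, as in \cite{Kly, Per, BM, KM2}; for vector bundles over a base, see Payne \cite{Pay}. The scheme of splittings is modelled on \cite{Zi1}, and is a twisted form of an attractor of the kind studied in \cite{May}.

\section{Filtration functor for flat sheaves}

Let $\Sigma$ be a finite fan in a lattice $N$ with dual $M$, and let $T=\Spec R[M]$. Write $|\Sigma(1)|$ for the set of primitive generators of the rays. The letter $\rho$ always denotes one of them. For $\sigma\in\Sigma$ put
$$S_\sigma=\sigma^\vee\cap M,\qquad S_\sigma^+=S_\sigma\setminus\sigma^\perp,\qquad M_\sigma=M/(\sigma^\perp\cap M),$$
and $A_\sigma=R[S_\sigma]$, $X_\sigma=\Spec A_\sigma$. Let $x_\sigma$ be the $R$--point of $X_\sigma$ at which $\chi^u$ is $0$ for $u\in S^+_\sigma$ and $1$ for $u\in\sigma^\perp$, and let $O_\sigma$ be its orbit. Thus $x_0$ is the identity of the open orbit $T$. We identify equivariant quasi-coherent sheaves on $X_\sigma$ with $M$--graded $A_\sigma$--modules, $\chi^u$ having degree $u$. Unadorned products and tensor products are over $R$.

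\begin{defn}
A \emph{$\Sigma$--filtered module} is an $R$--module $F$ together with, for each $\rho$, a decreasing filtration $\{F^\rho(i)\}_{i\in\mathbb Z}$ by submodules whose union is $F$. Morphisms are linear maps that preserve the filtrations.
\end{defn}

A subset $I\subset M$, possibly empty, is a \emph{$\sigma$--ideal} if $I+S_\sigma\subset I$. For $u\in M$ and a $\sigma$--ideal $I$, set
$$F^\sigma(u)=\bigcap_{\rho\in\sigma}F^\rho(u(\rho)),\qquad F^\sigma(I)=\sum_{u\in I}F^\sigma(u),$$
where an empty intersection is $F$. The \emph{Rees module} is the graded $A_\sigma$--module
$$\mc R_\sigma(F)=\bigoplus_{u\in M}F^\sigma(u)\chi^{-u}\ \subset\ F\otimes R[M].$$
Since the filtrations are exhaustive, $\mc R_\sigma(F)\otimes_{A_\sigma}A_\tau=\mc R_\tau(F)$ for each face $\tau$ of $\sigma$. So the Rees modules glue to an equivariant sheaf on $X$. Its fiber at $x_\sigma$ is
$$\gr^\sigma F=\bigoplus_{[u]\in M_\sigma}F^\sigma(u)/F^\sigma(u+S^+_\sigma).$$
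A choice of complement to $\sigma^\perp\cap M$ in $M$ identifies its restriction to $O_\sigma$ with $\mc O_{O_\sigma}\otimes\gr^\sigma F$. For a ray, $\gr^\rho F=\bigoplus_iF^\rho(i)/F^\rho(i+1)$.

\begin{defn}
A $\Sigma$--filtered module $F$ is \emph{flat} if, for all $\sigma$ and all $\sigma$--ideals $I$ and $J$,
\begin{equation}\label{flat}
F^\sigma(I)\cap F^\sigma(J)=F^\sigma(I\cap J)\quad\text{and}\quad F/F^\sigma(I)\text{ is flat over }R.
\end{equation}
It is \emph{compatible} if for each $\sigma$ there is a decomposition
\begin{equation}\label{comp}
F=\bigoplus_{[u]\in M_\sigma}F_{[u]}\quad\text{with}\quad F^\rho(i)=\bigoplus_{u(\rho)\ge i}F_{[u]}\ \text{ for all }\rho\in\sigma,\ i\in\mathbb Z.
\end{equation}
\end{defn}

\begin{remark}\label{remsplit}
Given \eqref{comp}, choose a splitting of $M\to M_\sigma$ and place $F_{[u]}$ in the degree that corresponds to $-[u]$. Then $\mc R_\sigma(F)\cong A_\sigma\otimes F$ as graded modules, and $\gr^\sigma F\cong F$. Conversely, a graded isomorphism $\mc R_\sigma(F)\cong A_\sigma\otimes\overline F$, with $\overline F$ a graded $R$--module, gives $F\cong\overline F$ at $x_0$, and the grading of $\overline F$ yields \eqref{comp}.
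\end{remark}

\begin{lemma}\label{flatness}
The $A_\sigma$--module $\mc R_\sigma(F)$ is flat if and only if \eqref{flat} holds for all $\sigma$--ideals $I$ and $J$.
\end{lemma}

\begin{proof}
Write $S=S_\sigma$, $A=A_\sigma$ and $\mc F=\mc R_\sigma(F)$. For a $\sigma$--ideal $I$, the span $R[I]$ of $\{\chi^u\mid u\in I\}$ is an $A$--submodule of $R[M]$. The induced map
$$\mu_I:\mc F\otimes_AR[I]\longrightarrow\mc F\otimes_AR[M]=F\otimes R[M]$$
has image $\bigoplus_wF^\sigma(I-w)\chi^w$.

Suppose that $\mc F$ is flat. Tensoring with $\mc F$ preserves finite intersections, which gives the first condition. The module $F/F^\sigma(I)$ is the degree zero part of $\mc F\otimes_A(R[M]/R[I])$. This is $R$--flat because $R[M]/R[I]$ is $R$--free.

Conversely, assume \eqref{flat}. Then $\im\mu_I\cap\im\mu_J=\im\mu_{I\cap J}$. The exact sequence
$$R[I\cap J]\longrightarrow R[I]\oplus R[J]\longrightarrow R[I\cup J]\longrightarrow 0$$
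therefore shows that $\mu_{I\cup J}$ is injective whenever $\mu_I$ and $\mu_J$ are. Each $\mu_{u+S}$ is injective, and every $\sigma$--ideal $I\subset S$ is a finite union of sets $u+S$. Hence $\mc F\otimes_AR[I]\to\mc F$ is injective for such $I$. Its cokernel $\bigoplus_uF^\sigma(u)/F^\sigma(u+I)$ is $R$--flat, since each summand is the kernel of a surjection of flat modules. In particular $\mc F$ is $R$--flat. Thus, for every $R$--module $L$, the injection stays injective after tensoring with $L$, and $\Tor^A_1(\mc F,A\otimes L)=\Tor_1^R(\mc F,L)=0$. We conclude that
\begin{equation}\label{tor}
\Tor^A_1\bigl(\mc F,(A/R[I])\otimes L\bigr)=0.
\end{equation}

A graded module $\mc F$ is flat if $\Tor^A_1(\mc F,A/\mf a)=0$ for every finitely generated homogeneous ideal $\mf a$; see \cite[Chapter A, I.2]{NV}. Let $\mf a=\bigoplus_u\mf a_u\chi^u$ be generated by $r_1\chi^{u_1},\dots,r_k\chi^{u_k}$, so that $\mf a_u=(r_j\mid u\in u_j+S)$. Let $I_t$ be the set of $u\in S$ lying in at least $t$ of the sets $u_j+S$. Refine the chain $\emptyset=I_{k+1}\subset\dots\subset I_0=S$ by adding one generator at a time. We get a finite strictly increasing chain of $\sigma$--ideals $J_l=J_{l-1}\cup(w_l+S)$ such that $\mf a_u=\mf a_{w_l}$ for all $u\in J_l\setminus J_{l-1}$. The images of the $R[J_l]$ filter $A/\mf a$, with quotients
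$$\bigl(A/R[S\cap(J_{l-1}-w_l)]\bigr)\otimes(R/\mf a_{w_l}).$$
Now \eqref{tor} gives $\Tor_1^A(\mc F,A/\mf a)=0$.
\end{proof}

\begin{lemma}\label{rees}
The Rees construction is an equivalence from flat $\Sigma$--filtered modules to flat $T$--equivariant quasi-coherent sheaves on $X$. A morphism of such sheaves is an isomorphism if it is so over $T$ and over every $X_\rho$.
\end{lemma}

\begin{proof}
Let $\mc E$ be such a sheaf and $F$ its fiber at $x_0$. Then $\mc E(T)=F\otimes R[M]$, and by flatness each $\mc E(X_\sigma)$ is a graded submodule of it. The part of $\mc E(X_\rho)$ of degree $-u$ has the form $F^\rho(u(\rho))\chi^{-u}$, because $\chi^w$ is a unit of $A_\rho$ for $w\in\rho^\perp$. This defines exhaustive decreasing filtrations of $F$. For $\sigma\ne0$ we have $A_\sigma=\bigcap_{\rho\in\sigma}A_\rho$, so flatness gives
$$\mc E(X_\sigma)=\bigcap_{\rho\in\sigma}\mc E(X_\rho)=\mc R_\sigma(F).$$
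An equivariant morphism of sheaves is therefore the same as a linear map of fibers at $x_0$ that preserves the filtrations. Both assertions follow from this and Lemma \ref{flatness}.
\end{proof}

\section{Correspondence between equivariant bundles and filtered algebras}

A $G$--module is a comodule over the Hopf algebra $R[G]$. A principal $G$--bundle over a scheme $Y$ is a faithfully flat affine morphism $E\to Y$ with a right action of $G$ for which $E\times G\to E\times_YE$ is an isomorphism. A commutative $G$--algebra $B$ is \emph{principal} if $\Spec B$ is a principal $G$--bundle over $\Spec R$.

\begin{defn}
A \emph{$\Sigma$--filtered $G$--algebra} is a commutative $G$--algebra $B$ with a $\Sigma$--filtration by $G$--submodules such that $1\in B^\rho(0)$ and $B^\rho(i)B^\rho(j)\subset B^\rho(i+j)$ for all $\rho,i,j$.
\end{defn}

Since $G$ is flat, $\mc R_\sigma(B)$ and $\gr^\sigma B$ are again $G$--algebras. As in \cite{BDP}, the morphisms in our categories of bundles and of algebras are the isomorphisms.

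\begin{defn}
Let $\Palg$ be the category of $\Sigma$--filtered $G$--algebras $B$ such that
\begin{itemize}
\item[(P1)] $B$ and all the $\gr^\rho B$ are principal;
\item[(P2)] $B$ is flat as a $\Sigma$--filtered module;
\item[(P3)] $\kappa\otimes\gr^\sigma B\neq0$ for every $\sigma\in\Sigma$ and every residue field $\kappa$ of $R$.
\end{itemize}
\end{defn}

\begin{theorem}\label{intrinsic}
Let $R$ be any commutative ring, $G$ any flat affine group scheme over $R$, and $\Sigma$ any fan. Sending a bundle $E$ to the filtered coordinate algebra of its fiber $E(x_0)$ gives an equivalence between $\Pbun$ and $\Palg$.
\end{theorem}

\begin{proof}
Let $\mc B$ be the direct image of $\mc O_E$ on $X$. By Lemma \ref{rees}, it corresponds to a flat $\Sigma$--filtration on $B=R[E(x_0)]$. As $\mc R_\rho(B)=\mc B(X_\rho)$ is a $G$--subalgebra of $B\otimes R[M]$, this makes $B$ a $\Sigma$--filtered $G$--algebra. Moreover $\Spec\gr^\sigma B=E(x_\sigma)$, so (P1) and (P3) hold. We send an isomorphism of bundles to the inverse of the pullback map. An isomorphism of Rees sheaves respects products and $G$--actions exactly when its fiber at $x_0$ does. So the functor is fully faithful by Lemma \ref{rees}.

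Conversely, let $B\in\Palg$, let $\mc B$ be its Rees sheaf, and let $E$ be the relative spectrum of $\mc B$. It carries commuting actions of $T$ and $G$. It is flat over $X$ by (P2). Its restriction to $O_\sigma$ is $O_\sigma\times\Spec\gr^\sigma B$, so it surjects onto $X$ by (P3). It remains to prove that the canonical map
$$\beta:\mc B\otimes_{\mc O_X}\mc B\longrightarrow\mc B\otimes R[G]$$
of flat equivariant sheaves is an isomorphism. By (P1), it is one after restriction to $T$ and to each $O_\rho$. On $X_\rho$, put $t=\chi^w$ with $w(\rho)=1$. Both sides have no $t$--torsion, and $\beta$ is bijective after inverting $t$ and also modulo $t$. The first property shows that $\beta$ is injective with cokernel killed locally by powers of $t$. The second shows, by the snake lemma, that $t$ is injective on the cokernel. So $\beta$ is an isomorphism on $X_\rho$, and Lemma \ref{rees} applies.
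\end{proof}

\begin{remark}\label{topdim}
The data and conditions attached to $\sigma$ and its faces depend only on $M_\sigma$. Geometrically, we may write $T=T_\sigma\times T'$ and $X_\sigma=X'\times T'$, where $X'$ is the toric scheme of $\sigma$ in $N\cap\mathbb R\sigma$. Equivariant bundles on $X_\sigma$ are then pullbacks of $T_\sigma$--equivariant bundles on $X'$. When studying one cone we may thus assume that it is top dimensional.
\end{remark}

\begin{theorem}\label{field}
Let $R=K$ be any field and $G$ any affine group scheme over $K$. Then $\Pbun$ is equivalent to the category of $\Sigma$--filtered $G$--algebras that satisfy {\rm(P1)} and whose underlying $\Sigma$--filtered vector space is compatible.
\end{theorem}

\begin{proof}
If such an algebra $B$ is given, then $\mc R_\sigma(B)$ is free and $\gr^\sigma B\cong B\ne0$ by Remark \ref{remsplit}. Hence $B\in\Palg$.

Conversely, let $B\in\Palg$, and assume that $\sigma$ is top dimensional. Put $\mc B=\mc R_\sigma(B)$. Consider the functor $V\mapsto(\mc B\otimes V)^G$ from $G$--modules to graded $A_\sigma$--modules. By faithfully flat descent it is exact, commutes with direct limits, and takes finite dimensional modules to finitely generated projective ones. The latter have homogeneous bases, by the graded Nakayama lemma. The functor takes the regular representation $K[G]$ to $\mc B$. Being locally finite, $K[G]$ is the union of a continuous well-ordered chain of submodules with finite dimensional successive quotients. Lifting homogeneous bases along the resulting chain in $\mc B$ gives a homogeneous basis of $\mc B$. So $B$ is compatible by Remark \ref{remsplit}.
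\end{proof}

\section{Equations of a group scheme with a torus action}

In this section $\sigma$ is top dimensional, $S=S_\sigma$ and $S^+=S\setminus\{0\}$. Fix $h\in N$ in the interior of $\sigma$. It is positive on $S^+$, and it turns any $M$--grading into a $\mathbb Z$--grading.

Let $\Gamma$ be an affine group scheme over a field $\kappa$, on which $T$ acts by group automorphisms. Let $\overline P=\kappa[x_i]$ be a polynomial ring whose variables have degrees $w_i\in M$. Suppose that we are given a graded surjection $\overline P\to\kappa[\Gamma]$ sending the variables into the augmentation ideal, and let $\overline J$ be its kernel. Define
$$\overline P^+=\kappa[x_i\mid w_i\in S^+],\qquad \mf k=(x_i\mid w_i\notin S^+),$$
and let $\pi:\overline P\to\overline P^+$ be the projection with kernel $\mf k$. Let $\overline J'$ be the ideal generated by the homogeneous parts $\overline J_v$ with $v\notin S^+$. Elements of $\overline J$ have no constant term, and $S^+$ is closed under addition, so $\overline J'\subset\mf k$.

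\begin{lemma}\label{regular}
Assume that $\kappa$ is algebraically closed and that there are finitely many variables $x_1,\dots,x_a$. Let $f_1,\dots,f_b\in\overline J$ be homogeneous, of degrees $v_j$, and suppose that their classes form a basis of $\overline J/(x_1,\dots,x_a)\overline J$. Then the elements $\pi(f_j)$ with $v_j\in S^+$ form a regular sequence in $\overline P^+$.
\end{lemma}

\begin{proof}
The $f_j$ are minimal generators of $\overline J$ at the origin of $\mathbb A^a$, which is the identity of $\Gamma$. The scheme $\Gamma$ is a local complete intersection, being a fiber of a flat morphism ${\rm GL}_r\to{\rm GL}_r/\Gamma$ of smooth varieties. Hence $a-b=\dim\Gamma$. Moreover $\Gamma_\red$ is smooth and $T$--stable. So its cotangent space $W$ at the identity is $M$--graded, and $\dim W=a-b$.

Let $\Lambda\subset M$ be closed under addition. Let $a_\Lambda$ and $b_\Lambda$ be the numbers of $i$ with $w_i\in\Lambda$ and of $j$ with $v_j\in\Lambda$, and put $t_\Lambda=\sum_{w\in\Lambda}\dim W_w$. Let $L_\Lambda\subset\mathbb A^a$ be the subspace on which the variables of degree outside $\Lambda$ vanish. Let $d_\Lambda$ be the dimension of $\Gamma\cap L_\Lambda$ at the origin. We claim that
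\begin{equation}\label{count}
a_\Lambda-b_\Lambda\ \le\ d_\Lambda\ \le\ t_\Lambda.
\end{equation}
Indeed, $f_j$ vanishes on $L_\Lambda$ unless $v_j\in\Lambda$, so the first inequality is Krull's height theorem. The second holds because $\Gamma_\red\cap L_\Lambda$ has cotangent space $\bigoplus_{w\in\Lambda}W_w$ at the origin.

Partition $M$ into $\{0\}$ and the open rays $M\cap\mathbb Q_{>0}u$, with $u\neq0$. Each part is closed under addition. Summed over all parts, the two outer terms of \eqref{count} give $a-b$ and $\dim W$, which are equal. Therefore $a_\Lambda-b_\Lambda=t_\Lambda$ for every part. Now $S^+=(\sigma^\vee\cap M)\setminus\{0\}$ is a union of parts, so the same equality holds for $\Lambda=S^+$. By \eqref{count}, $d_{S^+}=a_{S^+}-b_{S^+}$.

Thus the $b_{S^+}$ elements in question cut out a subscheme of codimension $b_{S^+}$ at the origin of $\Spec\overline P^+$. They are homogeneous of positive degree for the positive grading defined by $h$. Hence they form a regular sequence.
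\end{proof}

\begin{lemma}\label{syzygy}
Let $\kappa$ and $\Gamma$ be arbitrary, and assume that every homogeneous element of the augmentation ideal of $\kappa[\Gamma]$ is the image of a variable. Then
\begin{equation}\label{syz}
\overline J\cap\mf k=\mf k\overline J+\overline J'.
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{syz} for any presentation with finitely many variables. It can be checked after extending $\kappa$, so we may use Lemma \ref{regular} and its notation. By the graded Nakayama lemma, the $f_j$ generate the finite $\overline P^+$--module $\overline J/\mf k\overline J$. So an element $f\in\overline J\cap\mf k$ is congruent modulo $\mf k\overline J+\overline J'$ to $\sum q_jf_j$, where $q_j\in\overline P^+$ and the sum is over the $j$ with $v_j\in S^+$. Applying $\pi$ gives $\sum q_j\pi(f_j)=0$. By regularity, $q_j=\sum_lq_{jl}\pi(f_l)$ for an alternating matrix $(q_{jl})$. Then
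$$\sum_jq_jf_j=\sum_{j,l}q_{jl}\,(\pi(f_l)-f_l)\,f_j\ \in\ \mf k\overline J.$$
This proves one inclusion, and the other is clear.

In general, any $f\in\overline J\cap\mf k$ involves finitely many variables. The subcoalgebra generated by their images is finite dimensional and graded. Together with its image under the antipode, it generates a finitely generated graded Hopf subalgebra of $\kappa[\Gamma]$; compare \cite[3.3]{Wat}. By hypothesis, we can enlarge the finite set of variables so that it presents this subalgebra. The previous case then applies to $f$.
\end{proof}

\section{Equivariant trivialization on affine toric schemes}

Keep $\sigma$, $S$ and $h$ as in the previous section. Put $A=R[S]$, and let $\mf m\subset A$ be the ideal spanned by the $\chi^u$ with $u\in S^+$. Let $C$ be a flat $M$--graded $A$--algebra. Assume that $C/\mf mC=R[\Gamma]$, where $\Gamma$ is an affine group scheme over $R$ on which $T$ acts by group automorphisms. Let $\varepsilon:C\to R$ be given by the identity of $\Gamma$. For an $R$--algebra $R'$, let $\Sec(R')$ be the set of graded $A$--algebra homomorphisms $C\to A\otimes R'$ that reduce to $\varepsilon$ modulo $\mf m$. This setting is stable under change of the ring $R$.

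\begin{lemma}\label{local}
The functor $\Sec$ is represented by an $R$--algebra $D$, which is finitely presented if $C$ is finitely presented over $A$. If $R$ is local with residue field $\kappa$, then
$$\Tor^R_1(D,\kappa)=0\qquad\text{and}\qquad D\otimes\kappa\ne0.$$
\end{lemma}

\begin{proof}
Write $C=P/J$ with $P=A[x_i]$, where $x_i$ maps to a homogeneous element of $\ker\varepsilon$ of degree $w_i$. Let $P^+=R[x_i\mid w_i\in S^+]$. Let $e:P\to P^+$ be the $R$--algebra retraction that sends every $\chi^u$ to $1$ and the remaining variables to $0$. Note that
\begin{equation}\label{kill}
e(J_v)=0\quad\text{for }v\notin S^+.
\end{equation}
For $v\notin S$ this is clear from the degrees. For $f\in J_0$ we have $e(f)=\varepsilon(f)=0$.

An element of $\Sec(R')$ must send $x_i$ to $c_i\chi^{w_i}$ with $c_i\in R'$ if $w_i\in S^+$, and to $0$ otherwise. Such an assignment sends $f\in J_v$ to $e(f)(c)\chi^v$. So $\Sec$ is represented by $D=P^+/\mf b$, where $\mf b=e(J)$. If $C$ is finitely presented, we may take finitely many variables, and then $\mf b$ is finitely generated.

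Now let $R$ be local with maximal ideal $\mf p$. Take one variable for each homogeneous element of $\ker\varepsilon$. Let a bar denote reduction modulo $\mf m+\mf pA$. Flatness of $C$ shows that $\overline J=J/(\mf m+\mf pA)J$ is the kernel of $\overline P\to\kappa[\Gamma_\kappa]$. Lemma \ref{syzygy} applies to this presentation.

Use $h$ to grade $P$ and $P^+$ by $\mathbb Z$, and let $J(n)$ be the part of $J$ of degree $n$. If $f\in J(n)$, then $e(f)$ has degree at most $n$, and its component of degree $n$ reduces to $\pi(\overline f)$ modulo $\mf p$. Put $\mf b_n=\sum_{l\le n}e(J(l))$. These modules exhaust $\mf b$, and $\mf b_0=0$ by \eqref{kill}.

We claim that if $y\in\mf b_n$ has its component of degree $n$ in $\mf pP^+$, then
\begin{equation}\label{descend}
y\in\mf b_{n-1}+\mf p\mf b.
\end{equation}
We may assume that $y=e(f)$ with $f\in J(n)$. Then $\pi(\overline f)=0$, so $\overline f\in\mf k\overline J+\overline J'$ by Lemma \ref{syzygy}. Lifting this relation and taking components of degree $n$, we write $f=f'+f''+f'''$ with
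\begin{itemize}
\item $f'\in(x_i\mid w_i\notin S^+)J+\sum_{v\notin S^+}J_vP$,
\item $f''\in\sum_{u\in S^+}\chi^uJ(n-h(u))$,
\item $f'''\in\mf pJ$.
\end{itemize}
We have $e(f')=0$ by \eqref{kill}, while $e(f'')\in\mf b_{n-1}$ and $e(f''')\in\mf p\mf b$. This proves the claim.

Suppose that $y\in\mf b$ is congruent modulo $\mf pP^+$ to a constant. Repeated use of \eqref{descend} gives $y\in\mf b_0+\mf p\mf b=\mf p\mf b$. The constant $0$ gives $\mf b\cap\mf pP^+=\mf p\mf b$. Since $P^+$ is $R$--free, this says that $\Tor_1^R(D,\kappa)=0$. The constant $1$ gives $1\notin\mf b+\mf pP^+$, that is, $D\otimes\kappa\ne0$.
\end{proof}

\begin{lemma}\label{section}
The following statements hold.
\begin{enumerate}
\item If $C$ is finitely presented over $A$, then $D$ is faithfully flat and finitely presented over $R$.
\item If $R$ is noetherian, then $\Sec(R')\neq\emptyset$ for some faithfully flat $R$--algebra $R'$.
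\item If $C$ is formally smooth over $A$, then $\Sec(R)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{local} to the localizations of $R$. A local algebra essentially of finite presentation over a local ring is flat if its $\Tor_1$ with the residue field of that ring vanishes \cite[Tag 0471]{St}. So $D$ is flat. All its fibers are nonzero.

(2) Let $\mf p$ be a maximal ideal of $R$. Apply Lemma \ref{local} to $R/\mf p^n$. By the local criterion for a nilpotent ideal \cite[Theorem 22.3]{Mat}, $D/\mf p^nD$ is flat over $R/\mf p^n$. Over a noetherian ring, the limit of a surjective inverse system of flat $R/\mf p^n$--modules is flat \cite[Tag 0912]{St}, and products of flat modules are flat. Hence the $D$--algebra
$$R'=\prod_{\mf p}\varprojlim_nD/\mf p^nD$$
is flat over $R$. It surjects onto $D/\mf pD\ne0$ for every maximal ideal $\mf p$, so it is faithfully flat.

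(3) This is the usual lifting argument; compare \cite{AHR, Wed}. Let $\mf m_n\subset A$ be spanned by the $\chi^u$ with $h(u)\ge n$. Starting from $s_1=\varepsilon$, suppose that we have a graded homomorphism $s_n:C\to A/\mf m_n$. Choose any lift $s':C\to A/\mf m_{n+1}$. For $c$ of degree $u$, let $s_{n+1}(c)$ be the component of degree $u$ of $s'(c)$. The other components of $s'(c)$ lie in the square-zero ideal $\mf m_n/\mf m_{n+1}$. It follows that $s_{n+1}$ is a graded $A$--algebra homomorphism lifting $s_n$. In each degree the $s_n$ stabilize, and they define an element of $\Sec(R)$.
\end{proof}

\begin{remark}
Saturation of $S$, which was used in Lemma \ref{regular}, cannot be omitted. In characteristic $p$, take $A=\kappa[t^2,t^3]$ and $C=A[y]/(y^p-t^p)$, with $t$ and $y$ of degree one. Then $\Gamma=\alpha_p$, but $\Sec(R')$ is empty for every $R'\ne0$.
\end{remark}

Now let $\sigma$ be any cone. We call an equivariant principal $G$--bundle on $X_\sigma$ \emph{split} if it is isomorphic to $X_\sigma\times\overline E$ with the diagonal action of $T$, where $\overline E$ is a principal $G$--bundle over $\Spec R$ with a commuting action of $T$.

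\begin{theorem}\label{etriv}
Let $E$ be a $T$--equivariant principal $G$--bundle on $X_\sigma$.
\begin{enumerate}
\item If $R$ is noetherian or $G$ is finitely presented, then $E$ becomes split over a faithfully flat $R$--algebra. In the second case this algebra can be taken finitely presented.
\item If $G$ is formally smooth, or if $R$ is a perfect field, then $E$ is split.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{topdim}, we may assume that $\sigma$ is top dimensional. Let $\overline E=E(x_\sigma)$, and let $Q\to X_\sigma$ be the scheme of $G$--isomorphisms from $X_\sigma\times\overline E$ to $E$. After a faithfully flat affine base change, $Q$ becomes isomorphic to $G$. So by descent $Q=\Spec C$ with $C$ flat over $A$. Likewise $C$ is finitely presented if $G$ is, and formally smooth if $G$ is \cite[Tag 06CM]{St}. The torus acts on $Q$. The fiber at $x_\sigma$ is the group scheme $\Gamma=\underline{\rm Aut}_G(\overline E)$, on which $T$ acts by conjugation. An element of $\Sec(R')$ is an equivariant section of $Q_{R'}$, and hence splits $E_{R'}$. Lemma \ref{section} now gives (1) and the formally smooth case of (2).

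Let $R=K$ be a perfect field. Then passage to reduced subschemes commutes with products and with field extensions. So $G_\red$ is a subgroup scheme, and $E_\red$ is stable under $T$ and $G_\red$. By (1), there is a field extension $L/K$ such that $E_L\cong(X_\sigma\times G)_L$ as principal $G$--bundles. Thus $(E_\red)_L\cong(X_\sigma\times G_\red)_L$. By descent, $E_\red$ is an equivariant principal $G_\red$--bundle, and $E$ is obtained from it by extension of structure group.

It therefore suffices to see that $G_\red$ is formally smooth. Its coordinate ring is a directed union of finitely generated Hopf subalgebras, which are reduced and hence smooth. So the first homology of its naive cotangent complex vanishes. Its module of differentials is free, as for any Hopf algebra over a field. These two properties imply formal smoothness \cite[Tag 031J]{St}.
\end{proof}

\begin{corollary}\label{KM}
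Let $G$ be an affine group scheme of finite type over an algebraically closed field. Every equivariant principal $G$--bundle on $X_\sigma$ is isomorphic to $X_\sigma\times G$, with $T$ acting on the second factor through a homomorphism $T\to G$.
\end{corollary}

\begin{proof}
The bundle is split by Theorem \ref{etriv}, and $\overline E$ has a rational point.
\end{proof}

\section{Classification by compatible $\Sigma$--filtered algebras}

\begin{defn}
Let $\Calg$ be the category of $\Sigma$--filtered $G$--algebras $B$ such that
\begin{itemize}
\item $B$ is principal;
\item for each $\sigma$ there is a decomposition \eqref{comp} of $B$ into $G$--submodules satisfying $B_{[u]}B_{[v]}\subset B_{[u+v]}$.
\end{itemize}
\end{defn}

Under the hypotheses of \cite{BDP}, the first condition says that $B\cong K[G]$, and the second gives compatible actions of $T$ commuting with $G$. So we recover the category defined there.

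\begin{lemma}\label{compare}
The category $\Calg$ is the full subcategory of $\Palg$ corresponding to the bundles that are split over every $X_\sigma$.
\end{lemma}

\begin{proof}
For $B\in\Calg$, the isomorphisms $\mc R_\sigma(B)\cong A_\sigma\otimes B$ and $\gr^\sigma B\cong B$ of Remark \ref{remsplit} are isomorphisms of $G$--algebras. So (P1)--(P3) hold, and the bundle is split over $X_\sigma$. Conversely, a splitting is an isomorphism $\mc R_\sigma(B)\cong A_\sigma\otimes R[\overline E]$ of graded $G$--algebras. The decomposition of $B$ that it gives by Remark \ref{remsplit} is multiplicative and $G$--stable.
\end{proof}

\begin{lemma}\label{imperfect}
Let $K$ be an imperfect field and $X=\mathbb P^1_K$. There are a one dimensional affine group scheme $G$ of finite type over $K$ and an object $B$ of $\Palg$ such that $B\cong K[G]$ as $G$--algebras, but $B\notin\Calg$.
\end{lemma}

\begin{proof}
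Let $p$ be the characteristic and let $a\in K\setminus K^p$. Let $G$ be the group of affine transformations $x\mapsto zx+y$ of the line that preserve the subscheme $\{x^p=a\}$. Explicitly,
$$G=\{(z,y)\in\mathbb G_m\times\mathbb A^1\mid az^p+y^p=a\}.$$
This is an extension of $\mathbb G_m$ by $\alpha_p$; compare \cite[XVII, 5.9]{SGA}.

Let $\mc L=\mc O_X(x_\rho)$ for one of the fixed points $x_\rho$, linearized so that its canonical section $t$ is invariant. Let $E$ be the scheme of pairs $(z,y)$ in a fiber of $\mc L$ such that $z$ is a basis of that fiber and
$$az^p+y^p=at^p\quad\text{in }\mc L^{\otimes p}.$$
Equivalently, $x\mapsto zx+y$ is an affine isomorphism from the line onto the fiber, carrying $\{x^p=a\}$ to $\{\xi^p=at^p\}$. The groups $G$ and $T$ act by composition on the two sides, and $G$ is simply transitive on the fibers. Over $K(a^{1/p})$, each local generator $z$ of $\mc L$ gives a local section $(z,a^{1/p}(t-z))$. So $E\in\Pbun$. Let $B$ be its filtered algebra.

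The fiber $E(x_0)$ has the rational point $(t,0)$, so $B\cong K[G]$. The fiber $E(x_\rho)$ is given by $y^p=-az^p$ and has no rational point. Hence $\gr^\rho B\not\cong B$ as algebras, and $B\notin\Calg$.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{main}
Let $\Sigma$ be any fan, and let $G$ be a flat affine group scheme over $R$.
\begin{enumerate}
\item Assume that $R$ is noetherian or that $G$ is finitely presented. Then $\Pbun$ is equivalent to the category of $\Sigma$--filtered $G$--algebras $B$ such that $B\otimes R'\in\mf{Calg}_{G_{R'}}(\Sigma)$ for some faithfully flat $R$--algebra $R'$.
\item If $R$ is a perfect field, or if $G$ is formally smooth, then $\Pbun$ is equivalent to $\Calg$.
\item Over a field $K$, the functor of Theorem \ref{intrinsic} is an equivalence onto $\Calg$ for all $G$ and $\Sigma$ if and only if $K$ is perfect.
\end{enumerate}
\end{theorem}

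\begin{proof}
Here $B\otimes R'$ carries the filtrations $B^\rho(i)\otimes R'$. Flat base change commutes with sums and finite intersections, hence with $\mc R_\sigma$ and $\gr^\sigma$. So conditions (P1)--(P3) can be checked after a faithfully flat extension. By Lemma \ref{compare}, every $B$ as in (1) therefore lies in $\Palg$. Conversely, let $B\in\Palg$. For each cone, Theorem \ref{etriv}(1) gives a faithfully flat algebra over which the bundle of $B$ splits on $X_\sigma$. Let $R'$ be the tensor product of these finitely many algebras. Then $B\otimes R'\in\mf{Calg}_{G_{R'}}(\Sigma)$ by Lemma \ref{compare}. Now (1) follows from Theorem \ref{intrinsic}.

Statement (2) follows in the same way from Theorem \ref{etriv}(2). Statement (3) follows from (2) and Lemma \ref{imperfect}.
\end{proof}

\begin{remark}
If $R$ is not noetherian and $G$ is not finitely presented, the bundles are still classified by Theorem \ref{intrinsic}. We do not know whether the description in Theorem \ref{main}(1) remains valid in that case.
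\end{remark}

\section{Reduction of structure group}

The following extends \cite[Theorem 7.1]{BDP}, where both groups are reductive.

\begin{theorem}\label{reduc}
Let $H\subset G$ be a closed subgroup scheme that is flat over $R$, and let $E\in\Pbun$ have filtered algebra $B$. The $T$--equivariant reductions of $E$ to $H$ correspond bijectively to the $H$--stable ideals $\mf j\subset B$ such that $B/\mf j$, with the image filtrations, lies in $\mf{Palg}_H(\Sigma)$.
\end{theorem}

\begin{proof}
A reduction is a closed subscheme $E_H\subset E$, stable under $T$ and $H$, which is a principal $H$--bundle. The map $\mc O_E\to\mc O_{E_H}$ is surjective over $T$ and over each $X_\rho$. So the filtered algebra of $E_H$ is a quotient of $B$ with the image filtrations.

Conversely, let $\mf j$ be as in the statement, and let $E_H$ be the bundle attached to $B/\mf j$ by Theorem \ref{intrinsic}. The filtered map $B\to B/\mf j$ induces a morphism $E_H\to E$ over $X$, equivariant for $T$ and $H$. Locally for the fpqc topology it is the inclusion of $H$ in $G$, so it is a closed immersion. The two constructions are mutually inverse by Lemma \ref{rees}.
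\end{proof}

\end{document}
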